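# Wang's Harnack inequalities for multiplicative noise from one pathwise inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of F.-Y. Wang's log-Harnack and power Harnack inequalities for SDEs with multiplicative noise. We use two processes that are not required to meet, and one application of Itô's formula gives a pathwise inequality between them. Its expectation is the log-Harnack inequality, and the expectation of its exponential is the power Harnack inequality. No singular drift, coupling time, uniform integrability argument or moment estimate for the Girsanov density is needed. The power inequality is obtained for Wang's full range of exponents, with a strictly smaller constant.

## 1. The theorem

Fix $T>0$ and consider the equation
$$
dX_t=\sigma(t,X_t)\,dB_t+b(t,X_t)\,dt \tag{1}
$$
on $\mathbb R^d$. Here $B$ is a $d$-dimensional Brownian motion, and $\sigma(t,x)\in\mathbb R^{d\times d}$ and $b(t,x)\in\mathbb R^d$ are Borel functions, continuous in $x$. As in Wang's paper [10], we assume that (1) has a unique non-explosive strong solution $X^x$ for each starting point $x$. We write $P_Tf(x)=\mathbb E f(X^x_T)$.

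We use the following hypotheses. They concern all $t\in[0,T]$ and $x,y\in\mathbb R^d$, with constants $K\in\mathbb R$, $\lambda>0$ and $\delta\ge0$.

- **(H0)** $\int_0^T\sup_{|z|\le m}\big(\|\sigma(s,z)\|_{\rm HS}^2+|b(s,z)|\big)\,ds<\infty$ for every $m$.
- **(H1)** $\|\sigma(t,x)-\sigma(t,y)\|_{\rm HS}^2+2\langle b(t,x)-b(t,y),x-y\rangle\le K|x-y|^2$.
- **(H2)** $\sigma(t,x)^*\sigma(t,x)\ge\lambda^2I$.
- **(H3)** $|(\sigma(t,x)-\sigma(t,y))^*(x-y)|\le\delta|x-y|$.

Put $\theta=\int_0^Te^{-Ks}\,ds$, so that $\theta=(1-e^{-KT})/K$ when $K\neq0$.

**Theorem.** *Assume (H0)–(H2), and let $x,y\in\mathbb R^d$.*

*(a) For every Borel $f\ge1$,*
$$
P_T\log f(y)\le\log P_Tf(x)+\frac{|x-y|^2}{2\lambda^2\theta}.
$$

*(b) If (H3) also holds and $p>(1+\delta/\lambda)^2$, then for every bounded Borel $f\ge0$,*
$$
(P_Tf(y))^p\le P_Tf^p(x)\,\exp\!\left[\frac{|x-y|^2}{2\Lambda_p\theta}\right],
\qquad \Lambda_p=\lambda^2-\frac{(\lambda+\delta)^2}{p}.
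$$

This contains the main theorem of [10], Theorem 1.1 there, as we now check.

**The hypotheses.** Wang's assumptions (A1)–(A3) involve monotone functions $K_t,\lambda_t,\delta_t$, and we take their values at $T$. He also assumes that the coefficients are either independent of $t$, or locally Lipschitz in $x$ locally uniformly in $t$ (his (A4)). Each alternative implies (H0). In the first case this follows from continuity. In the second, compare the coefficients at $z$ with their values along one path of a solution, where the time integrals are finite by definition.

We take the coefficients to be non-random, and (H3) contains a transpose. This is the setting of Wang's proof, and it is how Shao, Wang and Yuan restate the theorem in [8, §1]. The printed text of [10] omits the transpose and allows coefficients that depend on the noise. Section 4 shows that either literal reading makes the statement false.

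**The constants.** Part (a) is exactly [10, Theorem 1.1(1)]. For part (b), put $s=\sqrt p$ and $D=\max\{\delta,\lambda(s-1)/2\}$. The exponent in [10, Theorem 1.1(2)] is
$$
\frac{s(s-1)}{4D\,[(s-1)\lambda-D]}\cdot\frac{|x-y|^2}{\theta}. \tag{2}
$$
We have $\delta\le D<(s-1)\lambda$, and therefore $(s+1)\lambda+D>2sD/(s-1)$. It follows that
$$
\Lambda_p\ \ge\ \lambda^2-\frac{(\lambda+D)^2}{s^2}
=\frac{[(s-1)\lambda-D]\,[(s+1)\lambda+D]}{s^2}
\ >\ \frac{2D\,[(s-1)\lambda-D]}{s(s-1)}.
$$
So for $x\ne y$ and every admissible $p$, the exponent in (b) is strictly smaller than (2).

## 2. Earlier proofs and what is new

Dimension-free Harnack inequalities were introduced by Wang [9]. Their proof by coupling and change of measure is due to Arnaudon, Thalmaier and Wang [2]. For multiplicative noise, the proof in [10] has five stages:

1. Construct a coupling whose drift blows up at time $T$, up to a possible explosion time.
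2. Bound the entropy of the localized Girsanov densities, to obtain a limiting density by uniform integrability.
3. Rule out explosion under the new measure.
4. Prove that the two processes meet by time $T$.
5. Bound an exponential moment of the energy of the drift by a self-bounding argument. Then convert it into a moment bound for the density by an optimized Hölder inequality.

The theorem then follows from Young's and Hölder's inequalities. The later proofs of the power inequality in this generality that I know of, such as [8], follow the same scheme.

There are other proofs of part (a) alone. Röckner and Wang [7] use an $L^2$ gradient estimate, smoothing of the coefficients and semigroup interpolation. They treat autonomous, locally Lipschitz coefficients of linear growth. Altschuler and Chewi [1] recover the log-Harnack inequality by time discretization and their shifted composition rule.

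**What is new.** The proof below treats (a) and (b) together. It replaces stage 1 by a textbook existence theorem and does not need stages 2–5. This is the result of two changes.

- The processes need not meet. Itô's formula for $|X_t-Y_t|^2/h_t$ produces a terminal term, which [10] discards in its entropy and moment estimates. We keep that term, and it pays for the final distance between the processes. The drift can then be nonsingular.
- The Girsanov density is never estimated. Its logarithm appears in the same Itô formula, and what remains is a martingale in case (a) and a multiple of the logarithm of an exponential martingale in case (b).

The better constant is a by-product. As $p\to\infty$, the exponent in (b) tends to the constant in (a), whereas (2) tends to twice that constant.

**Borrowed ideas.** The linear feedback and the weighted squared distance come from [10, (2.4)–(2.5)]. Testing against Lipschitz functions when a coupling does not meet is familiar from asymptotic log-Harnack inequalities [11, 3].

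## 3. Proof of the theorem

We work on a filtered probability space satisfying the usual conditions. We use Itô's formula, Girsanov's theorem for integrands with $\int_0^T|u_t|^2dt$ bounded by a constant, and the Yamada–Watanabe theorem that pathwise uniqueness implies uniqueness in law [4]. We also use the standard existence theorem for monotone coefficients.

> **Existence theorem** (Krylov [5]; see [6, Theorem 3.1.1]). Suppose that the coefficients of an SDE are progressively measurable, are continuous in the space variable, vanish at the origin, and satisfy (H0) and (H1) for every $\omega$. Then the SDE has a continuous solution on $[0,T]$ from every starting point.

The coercivity condition required in [6] is here just (H1) with one of the two points equal to $0$.

### Step 0. Reduction and constants

It suffices to prove, for bounded $L$-Lipschitz functions $\varphi\ge0$, the respective inequalities
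$$
P_T\varphi(y)\le\log P_Te^{\varphi}(x)+\frac{|x-y|^2}{2\lambda^2\theta}, \tag{3a}
$$
$$
p\log P_Te^{\varphi/p}(y)\le\log P_Te^{\varphi}(x)+\frac{|x-y|^2}{2\Lambda_p\theta}. \tag{3b}
$$
Indeed, every bounded Borel $\varphi\ge0$ is a limit of uniformly bounded nonnegative Lipschitz functions, almost everywhere for the sum of the laws of $X^x_T$ and $X^y_T$. So (3a) and (3b) extend to such $\varphi$. For (a), take $\varphi=\log(f\wedge k)$. For (b), take $\varphi=p\log(1+kf)$, exponentiate and divide by $k^p$. In both cases let $k\to\infty$.

Define three constants:
$$
\begin{array}{llll}
\text{case (a):}& r=0, & \kappa=\lambda, & \Lambda=\lambda^2;\\[2pt]
\text{case (b):}& r=1/(p-1),\quad & \kappa=\lambda-(\lambda+\delta)/p,\quad & \Lambda=\Lambda_p.
\end{array}
$$
In both cases $\kappa>0$, $\Lambda>0$ and
$$
2\lambda\kappa-\Lambda=\kappa^2+r(\kappa+\delta)^2. \tag{4}
$$
To check this in case (b), put $\gamma=(\lambda+\delta)/p$. Then $2\lambda\kappa-\kappa^2=\lambda^2-\gamma^2$, $\Lambda=\lambda^2-p\gamma^2$ and $\kappa+\delta=(p-1)\gamma$. In case (a), all terms with a factor $r$ are absent, and (H3) will not be used.

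### Step 1. The two processes

Fix $\varepsilon>0$ and let $h$ solve $h'=Kh-\Lambda$ with $h_T=\varepsilon$:
$$
h_t=\varepsilon e^{-K(T-t)}+\Lambda\int_0^{T-t}e^{-Ks}\,ds.
$$
Then $h>0$ on the closed interval $[0,T]$, and $h_0\ge\Lambda\theta$.

Let $Y=X^y$, and let $X$ solve
$$
dX_t=\sigma(t,X_t)\,dB_t+b(t,X_t)\,dt-\frac{\lambda\kappa}{h_t}(X_t-Y_t)\,dt,\qquad X_0=x. \tag{5}
$$
Such an $X$ exists on all of $[0,T]$. Indeed, the equation for $Z=X-Y$ has coefficients
$$
\sigma(t,Y_t+z)-\sigma(t,Y_t)\qquad\text{and}\qquad b(t,Y_t+z)-b(t,Y_t)-\lambda\kappa z/h_t .
$$
These vanish at $z=0$ and satisfy (H1). They satisfy (H0) because $1/h$ and the paths of $Y$ are bounded. So the existence theorem applies.

### Step 2. Itô's formula

Put
$$
u_t=\frac{\lambda\kappa}{h_t}\,\sigma(t,X_t)^{-1}Z_t,\qquad
v_t=\frac1{h_t}\big(\sigma(t,X_t)-\sigma(t,Y_t)\big)^*Z_t .
$$
By (H2), $|u|\le\kappa|Z|/h$. In case (b), (H3) then gives $|v-u|\le(\kappa+\delta)|Z|/h$. Using Itô's formula and (H1), then $Kh-h'=\Lambda$ and (4), we get
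$$
\begin{aligned}
d\,\frac{|Z|^2}{2h}
&\le\langle v,dB\rangle+(Kh-h'-2\lambda\kappa)\frac{|Z|^2}{2h^2}\,dt\\
&=\langle v,dB\rangle-\big(\kappa^2+r(\kappa+\delta)^2\big)\frac{|Z|^2}{2h^2}\,dt\\
&\le\Big(\langle u,dB\rangle-\tfrac12|u|^2dt\Big)+\Big(\langle v-u,dB\rangle-\tfrac r2|v-u|^2dt\Big).
\end{aligned} \tag{6}
$$

For $n\ge1$ let
$$
\tau=T\wedge\inf\Big\{t\le T:\int_0^t(|u_s|^2+|v_s|^2)\,ds\ge n\Big\}.
$$
The integral over $[0,T]$ is almost surely finite, by (H0) and continuity of the paths. Hence, almost surely, $\tau=T$ for all large $n$.

Write $\log R$ and $N$ for the integrals over $[0,\tau]$ of the two brackets in the last line of (6). Then
$$
\frac{|Z_\tau|^2}{2h_\tau}\le\frac{|x-y|^2}{2\Lambda\theta}+\log R+N. \tag{7}
$$
The quadratic variations up to $\tau$ are bounded. Therefore $\mathbb ER=1$, and
$$
\mathbb EN=0\ \text{ in case (a)},\qquad \mathbb Ee^{rN}=1\ \text{ in case (b)}. \tag{8}
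$$

### Step 3. Girsanov's theorem

Under the probability measure $R\,\mathbb P$, the process $\widetilde B_t=B_t-\int_0^{t\wedge\tau}u_s\,ds$ is a Brownian motion. Let $\widetilde X$ be the solution of (1) started at $x$ and driven by $\widetilde B$. By uniqueness in law, the variable $G=R\,e^{\varphi(\widetilde X_T)}$ satisfies
$$
\mathbb EG=P_Te^\varphi(x). \tag{9}
$$
On $[0,\tau]$, equation (5) is exactly equation (1) driven by $\widetilde B$. Hence $X=\widetilde X$ on $[0,\tau]$: by (H1), the process $e^{-Kt}|X_t-\widetilde X_t|^2$ stopped at $\tau$ is a nonnegative local supermartingale starting from $0$.

### Step 4. The pathwise inequality

On $\{\tau=T\}$ we have $X_T=\widetilde X_T$, $h_\tau=\varepsilon$, and
$$
\varphi(Y_T)-\varphi(X_T)\le L|Z_T|\le\frac{|Z_T|^2}{2\varepsilon}+\frac{\varepsilon L^2}2 .
$$
Therefore
$$
\mathbf 1_{\{\tau=T\}}\,\varphi(Y_T)\le\varphi(\widetilde X_T)+\frac{|Z_\tau|^2}{2h_\tau}+\frac{\varepsilon L^2}2 .
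$$
This also holds on $\{\tau<T\}$, because the right side is nonnegative. Inserting (7), we obtain almost surely
$$
\boxed{\ \mathbf 1_{\{\tau=T\}}\,\varphi(Y_T)\le\log G+N+c\ },
\qquad c=\frac{|x-y|^2}{2\Lambda\theta}+\frac{\varepsilon L^2}2 . \tag{10}
$$

*Case (a).* Take expectations in (10). Jensen's inequality, (8) and (9) give
$$
\mathbb E\big[\mathbf 1_{\{\tau=T\}}\varphi(Y_T)\big]\le\log P_Te^\varphi(x)+c .
$$

*Case (b).* Divide (10) by $p$, exponentiate and take expectations. Since $1/p=r(1-1/p)$, Hölder's inequality, (8) and (9) give
$$
\mathbb E\exp\!\big[\mathbf 1_{\{\tau=T\}}\varphi(Y_T)/p\big]
\le e^{c/p}\,\mathbb E\big[G^{1/p}(e^{rN})^{1-1/p}\big]
\le e^{c/p}\big(P_Te^\varphi(x)\big)^{1/p}.
$$

In both cases the final bound does not depend on $n$. Let $n\to\infty$, using bounded convergence on the left, and then let $\varepsilon\to0$. This proves (3a) and (3b), and hence the theorem. ∎

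**Remark (sharpness).** The constant in (a) is optimal, and so is the constant in (b) when $\delta=0$. For $dX=\lambda\,dB+\frac K2X\,dt$ on $\mathbb R$, the variable $X_T^x$ is Gaussian with mean $e^{KT/2}x$ and variance $\lambda^2e^{KT}\theta$. A suitable linear $\varphi$, approximated by truncation, then gives equality in (3a) and (3b). No optimality is claimed in (b) for $\delta>0$.

## 4. Why the printed hypotheses must be read as above

This section is not part of the proof. It shows that the two conventions of Section 1 are necessary.

**The coefficients cannot be arbitrary adapted processes.** Take $d=1$, $T=1$ and $\sigma=1$. Let $\beta_t=(1-t)\int_0^t(1-s)^{-1}dB_s$ be the Brownian bridge, and set
$$
b(t,x,\omega)=-\frac{\beta_t(\omega)}{1-t}\,\mathbf 1_{\{t<1\}}.
$$
This drift is almost surely integrable in time, since $\mathbb E|\beta_t|\le\sqrt{1-t}$. The coefficients do not depend on $x$, so (A1)–(A4) of [10] hold. But $X^x_t=x+\beta_t$ for $t<1$, so $X_1^x=x$ and $P_1f=f$. Both Harnack inequalities fail.

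Randomness independent of $B$ causes no difficulty: apply the theorem conditionally on the coefficients and average using Jensen's inequality.

**The transpose in (H3) cannot be omitted.** For symmetric $\sigma$ the transpose makes no difference. In general it does, even for smooth, autonomous, globally Lipschitz coefficients.

On $\mathbb R^3$ put
$$
a(x)=(-x_2,x_1,1)^*,\qquad m=\frac a{|a|}+e_3,\qquad O=\frac{2mm^*}{|m|^2}-I .
$$
The matrix $O(x)$ is symmetric and orthogonal, with third row $a^*/|a|$. It is Lipschitz in $x$, since $|a|\ge1$ and $|m|^2\ge2$. For $V>0$ define
$$
\sigma(x)=\operatorname{diag}(1,1,|a(x)|)\,O(x),\qquad b(x)=-V(x_1,x_2,0)^* .
$$
The first two rows of $\sigma$ are those of $O$, and the third is $a^*$. So $\sigma$ is Lipschitz, (H1) holds with a constant $K$ independent of $V$, and (H2) holds with $\lambda=1$. Since $\langle a(x)-a(y),x-y\rangle=0$, the untransposed condition holds with $\delta=2$:
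$$
|(\sigma(x)-\sigma(y))(x-y)|\le2|x-y| .
$$

The process $W=\int O(X)\,dB$ is a Brownian motion. With $U=(X^1,X^2)$ and $\overline W=(W^1,W^2)$, equation (1) becomes
$$
dU=-VU\,dt+d\overline W,\qquad dX^3=\sqrt{1+|U|^2}\,dW^3 .
$$
Put $A=\int_0^1|U_t|^2dt$. If $X^3_0=0$, then conditionally on $U$ the variable $X^3_1$ is centred Gaussian with variance $1+A$. Fix $p>1$ and let $f(z)=e^{Vz_3/p}$.

First start from $x=0$. The martingale $M=\int\langle U,d\overline W\rangle$ has $\langle M\rangle_1=A$, and Itô's formula gives $0\le|U_1|^2=2M_1+2-2VA$. Hence $V^2A/2\le V+(VM_1-V^2A/2)$, and so
$$
P_1f^p(0)=\mathbb Ee^{V^2(1+A)/2}\le e^{V^2/2+V}.
$$

Next start from $y=(\rho,0,0)$. Then $\mathbb EA\ge\int_0^1|\mathbb EU_t|^2dt=\rho^2(1-e^{-2V})/(2V)$. By Jensen's inequality,
$$
(P_1f(y))^p=\big(\mathbb Ee^{V^2(1+A)/(2p^2)}\big)^p\ge\exp\!\left[\frac{V(1-e^{-2V})}{4p}\,\rho^2\right].
$$

Suppose that a power Harnack inequality holds at time $1$ with factor $e^{C|x-y|^2}$. It extends to this $f$ by monotone convergence. Letting $\rho\to\infty$ forces $C\ge V(1-e^{-2V})/(4p)$. Since $V$ is arbitrary, no constant depending only on $K,\lambda,\delta,p,T$ can work under the untransposed condition.

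## References

1. J. M. Altschuler and S. Chewi, *Shifted composition I: Harnack and reverse transport inequalities*, arXiv:2311.14520.
2. M. Arnaudon, A. Thalmaier and F.-Y. Wang, *Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below*, Bull. Sci. Math. 130 (2006), 223–233.
3. J. Bao, F.-Y. Wang and C. Yuan, *Asymptotic log-Harnack inequality and applications for stochastic systems of infinite memory*, Stochastic Process. Appl. 129 (2019), 4576–4596.
4. I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991, §§3.3, 3.5 and 5.3.
5. N. V. Krylov, *A simple proof of the existence of a solution of Itô's equation with monotone coefficients*, Theory Probab. Appl. 35 (1990), 583–587.
6. C. Prévôt and M. Röckner, *A Concise Course on Stochastic Partial Differential Equations*, Lecture Notes in Math. 1905, Springer, 2007.
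7. M. Röckner and F.-Y. Wang, *Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 13 (2010), 27–37; arXiv:0911.0290.
8. J. Shao, F.-Y. Wang and C. Yuan, *Harnack inequalities for stochastic (functional) differential equations with non-Lipschitzian coefficients*, Electron. J. Probab. 17 (2012), no. 100; arXiv:1208.5094.
9. F.-Y. Wang, *Logarithmic Sobolev inequalities on noncompact Riemannian manifolds*, Probab. Theory Related Fields 109 (1997), 417–424.
10. F.-Y. Wang, *Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds*, Ann. Probab. 39 (2011), 1449–1467; arXiv:0911.1644.
11. L. Xu, *A modified log-Harnack inequality and asymptotically strong Feller property*, J. Evol. Equ. 11 (2011), 925–942.
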